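\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newcommand{\subs}[1]{\medskip\refstepcounter{equation}\noindent{\bf (\theequation)\quad #1.}\quad}

\newcommand{\ah}{\mathfrak a}
\newcommand{\be}{\mathfrak b}
\newcommand{\ce}{\mathfrak c}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ka}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\Ab}{\mathfrak{Ab}}
\newcommand{\Iab}{I_{\mathrm{ab}}}
\newcommand{\Ik}{I_{\text{\upshape k\"ah}}}
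\newcommand{\Ih}{I_{\mathrm{her}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title[]{Commutative subalgebras and characteristic classes of flat bundles on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $G$ be a connected linear real simple Lie group with maximal compact
subgroup $K$, and let $\g=\ka\oplus\p$ be the complexified Cartan
decomposition. The algebra $\HH(G)=(\wedge\p^*)^K$ is the continuous cohomology
of $G$. Its elements are characteristic classes of flat bundles: for a manifold
$X$, each homomorphism $\rho:\pi_1(X)\to G$ induces a map
$\rho^*:\HH(G)\to H^*(X,\CC)$.

If $X$ is a compact K\"ahler manifold, then $\rho^*$ is constrained by the
commutative subalgebras of $\p$, as was discovered by Sampson \cite{Sa}. Two
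consequences are classical. The classes of odd degree vanish; this is the
analytic part of Reznikov's proof of Bloch's conjecture \cite{Re}. Also, if
$\nu$ is the largest dimension of a commutative subalgebra of $\p$, then the
classes of degree greater than $2\nu$ vanish, see Carlson--Toledo \cite{CT}. On
the algebraic side, Panyushev \cite{P1} extended Kostant's theory of
commutative subalgebras \cite{Ko} to isotropy representations. In \cite{P2} he
asked for a description of the Borel-stable commutative subalgebras of $\p$ and
gave it for the little adjoint modules. The general case was settled in
\cite{CMP} by means of minuscule elements of affine Weyl groups.

We study the geometric question that lies behind these results:

\smallskip
{\it Which classes in $\HH(G)$ vanish for all flat bundles on all compact
K\"ahler manifolds?}
\smallskip

\noindent
These classes form an ideal $\Ik(G)$. Let $\Iab(G)$ be the ideal of forms that
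vanish on $\ce+\bar\ce$ for every commutative subalgebra $\ce\subset\p$, and
let $\Ih(G)$ be the ideal of classes that vanish on every Hermitian subgroup of
$G$. Then $\Iab(G)\subset\Ik(G)\subset\Ih(G)$. The second inclusion comes from
compact Shimura varieties. Our main result is that, for the groups below, no
other K\"ahler manifold detects anything more.

\medskip\noindent
{\bf Main Theorem.} {\it The equality $\Ik(G)=\Ih(G)$ holds for every classical
group $G$ and, more generally, whenever $G$ is not of type
\[
 F_{4(4)},\quad E_{6(6)},\quad E_{6(2)},\quad E_{7(7)},\quad E_{7(-5)},\quad
 E_{8(8)},\quad E_{8(-24)} .
\]
For $Sp(p,q)$, this ideal is the kernel of the restriction to $U(p,q)$. For
$SO_0(p,q)$, it is the common kernel of the restrictions to the block-diagonal
products of the groups
\[
 U(a,b),\quad SO_0(2,c),\quad SO_0(c,2),\quad
 Sp(2a,\RR)\otimes Sp(2b,\RR),\quad SO^*(2a)\otimes SO^*(2b).
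\]}

Thus we determine all universal linear relations among products of Pontryagin
and Euler classes of flat bundles with classical structure group on compact
K\"ahler manifolds. They begin in a degree that is linear in $p$ and $q$,
whereas $\nu$ is quadratic (Corollary~\ref{chern}).

We first show, uniformly in $G$, that $\Iab(G)$ is defined by one linear
equation for each Borel-stable commutative subalgebra (Section~\ref{local}).
This proves the Main Theorem for all groups except $SO_0(p,q)$. The argument is
the ${\mathbb Z}_2$-graded counterpart of the one used by Robles \cite{Ro} for
${\mathbb Z}$-gradings. Second, we treat $SO_0(p,q)$
(Sections~\ref{global} and~\ref{orth}). Here $\Iab$ can be strictly smaller
than $\Ik$ (Example~\ref{strict}), and one has to know that most commutative
subalgebras are not tangent to any global period map. The idea of using
functional transcendence \cite{BT} to improve the Carlson--Toledo bound for
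period maps is due to Khelifa \cite{Kh}, who treats integral variations of
Hodge structure. Ours need not be integral, so we prove the required estimate
directly, in the spirit of \cite{BCFN}. The seven groups excluded above remain
open.

\section{Notation and background}\label{prelim}

Throughout, $X$ is a connected compact K\"ahler manifold, $\widetilde X$ is its
universal covering, and $\Gamma=\pi_1(X)$. All Lie groups are linear. A bar
denotes conjugation with respect to the real form under consideration.

\subs{Characteristic classes}\label{cc}
For a connected reductive group $G$, the algebra $\HH(G)$ is functorial in $G$
and is isomorphic to the cohomology of the compact dual of $G/K$. The class
$\rho^*\omega$ is represented by $f^*\omega$, where $f:\widetilde X\to G/K$ is
any smooth $\rho$-equivariant map. We use the following remarks repeatedly.

(a) The class $\rho^*\omega$ depends continuously on $\rho$, and the closure of
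the conjugacy class of $\rho$ contains a representation with reductive Zariski
closure. Hence we may assume that $\rho$ is reductive.

(b) A finite covering or a modification of $X$ induces an injection in
cohomology. By Selberg's lemma, $\rho$ lifts through any isogeny after a finite
covering. In particular, $\Ik(G)$ depends only on the Lie algebra of $G$.

(c) Suppose $I_j\subset\HH(G_j)$, $j=1,2$, is the common kernel of the
restrictions to a family of subgroups of $G_j$. By the K\"unneth formula, the
common kernel for the products of these subgroups is
$I_1\otimes\HH(G_2)+\HH(G_1)\otimes I_2$.

A connected reductive group $M$ with compact centre is {\it Hermitian\/} if its
symmetric space is Hermitian. Such a group has a torsion-free cocompact lattice
\cite{Bo}. The corresponding locally symmetric space is projective, and
$\HH(M)$ injects into its cohomology, because invariant forms are harmonic.
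This proves that $\Ik(G)\subset\Ih(G)$. In particular, both ideals are zero if
$G$ is Hermitian.

\subs{Commutative subalgebras}\label{kp}
Fix a Borel subalgebra $\be\subset\ka$. Let $\Ab$ be the finite set of
$\be$-stable commutative subalgebras of $\p$. For $\ah\in\Ab$, choose a
non-zero vector $v_\ah\in\wedge^{\dim\ah}\ah$. Let $A\subset\wedge\p$ be the
sum of the spaces $\wedge\ce$, where $\ce$ runs over {\it all\/} commutative
subalgebras of $\p$. The Kostant--Panyushev theorem
(\cite{Ko}, \cite[Sect.\,4]{P1}; see also \cite{MP}) states that
\[
 A=\bigoplus_{\ah\in\Ab}V(\ah),
\]
where $V(\ah)$ is the simple $\ka$-module with highest weight vector $v_\ah$,
and that these modules are pairwise non-isomorphic.

\subs{Harmonic maps and period maps}\label{hodge}
If $\rho$ is reductive, there is a $\rho$-equivariant harmonic map
$f:\widetilde X\to G/K$ \cite{Co}. At each point, $df(T^{1,0})$ translates to a
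commutative subalgebra of $\p$ \cite{Sa,Co}.

Let $H$ be a connected reductive group with compact centre and complexified Lie
algebra $\h$. Let $E\in[\h,\h]$ be a purely imaginary semisimple element with
integral eigenvalues on $\h$, and put $C=\exp(\pi\sqrt{-1}E)\in H$. Assume that
$\Ad C$ is a Cartan involution. Write $\h=\bigoplus\h_j$ for the eigenspace
decomposition and $Q\subset H_\CC$ for the parabolic subgroup with Lie algebra
$\h_{\ge0}$. Let $D\subset H_\CC/Q$ be the open $H$-orbit of the base point. A
holomorphic map to $H_\CC/Q$ is {\it horizontal\/} if its differential takes
values in the homogeneous subbundle with fibre $\h_{\ge-1}/\h_{\ge0}$. The
image of the differential then translates to a commutative subalgebra of
$\h_{-1}$.

A horizontal map from a compact K\"ahler manifold to $D$ is constant. Indeed,
its projection to the symmetric space of $H$ is harmonic, hence constant, and
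this projection is injective on horizontal vectors.

We say that $\rho:\Gamma\to H$ is of {\it Hodge type\/} if its image is Zariski
dense and there is a $\rho$-equivariant horizontal map $\Phi:\widetilde X\to D$,
called the period map. If $X$ is projective and $\rho$ underlies a polarized
complex variation of Hodge structure, then after a finite covering $\rho$ is of
Hodge type, $H$ being the identity component of its real Zariski closure
\cite[Sect.\,4]{S1}.

\section{Invariant forms and commutative subalgebras}\label{local}

\begin{thm}\label{crit}
A form $\omega\in\HH(G)$ lies in $\Iab(G)$ if and only if\/
$\omega(v_\ah\wedge\bar v_\ah)=0$ for all $\ah\in\Ab$. In particular, $\Iab(G)$
contains all classes of odd degree. Moreover, $\Iab(G)\subset\Ik(G)$.
\end{thm}

\begin{proof}
The condition is clearly necessary. Conversely, the formula
$(u,v)\mapsto\omega(u\wedge\bar v)$ defines a $K$-invariant sesquilinear form
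on $A$. By (\ref{kp}) and Schur's lemma, distinct summands $V(\ah)$ are
orthogonal for it, and on each of them it is a multiple of a positive definite
Hermitian form. If $\omega(v_\ah\wedge\bar v_\ah)=0$ for all $\ah$, the
sesquilinear form is therefore zero. So $\omega$ vanishes on
$\wedge(\ce+\bar\ce)$ for every commutative $\ce$.

For the last assertion, take $\rho$ reductive and $f$ harmonic. The image of
the complexified differential of $f$ has the form $\ce+\bar\ce$, so
$f^*\omega=0$.
\end{proof}

\begin{thm}\label{easy}
We have $\Iab(G)=\Ik(G)=\Ih(G)$ if $G$ is a complex group or is of type
$SL_n(\RR)$, $SL_n(\mathbb H)$, $Sp(p,q)$, $G_{2(2)}$, $F_{4(-20)}$ or
$E_{6(-26)}$. For $Sp(p,q)$, this ideal is the kernel of the restriction to
$U(p,q)$.
\end{thm}

\begin{proof}
We have to show that $\Ih\subset\Iab$. For the rings $\HH(G)$, see
\cite[Ch.\,XI]{GHV} and \cite{MT}.

1. Let $G=Sp(p,q)$. The weights of $\p$ are the roots $\pm\varepsilon_i\pm\eta_j$,
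and $2\varepsilon_i$, $2\eta_j$ are roots of $\be$. Suppose that $\ah\in\Ab$ has
a weight $-\varepsilon_i+\mu$, where $\mu=\pm\eta_j$. Then it also has the
weight $\varepsilon_i+\mu$. This is impossible, since the sum $2\mu$ is a root.
For the same reason, $-\eta_j$ does not occur in any weight of $\ah$. Hence all
weights of $\ah$ have the form $\varepsilon_i+\eta_j$. The roots
$\pm(\varepsilon_i+\eta_j)$ are the non-compact roots of the subgroup $U(p,q)$.
By Theorem~\ref{crit}, a class that vanishes on this subgroup lies in $\Iab$.

2. If $G$ is complex or of type $SL_{2n+1}(\RR)$, $SL_n(\mathbb H)$ or
$E_{6(-26)}$, then $\HH(G)$ is generated by classes of odd degree. So $\Iab$
contains all classes of positive degree.

3. For $SL_{2n}(\RR)$, the quotient of $\HH(G)$ by the ideal generated by the
odd classes is spanned by $1$ and the Euler class. The latter does not vanish
on $SL_2(\RR)^n$.

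4. For $F_{4(-20)}$, the weights of $\p$ are
$\frac12(\pm1,\pm1,\pm1,\pm1)$. Two distinct root spaces commute only if their
weights differ in exactly one sign. Hence $\dim\ah\le2$ for all $\ah\in\Ab$, as
in \cite{CH}. The positive degrees of $\HH(G)$ are $8$ and $16$, so $\Iab$
contains all classes of positive degree.

5. For $G_{2(2)}$, we have $\HH(G)=\CC[u]/(u^3)$, where $\deg u=4$. One can
take for $u$ the class given by the square of the short compact root. On
$SU(2,1)$ it restricts to a non-zero multiple of the square of the K\"ahler
class. Since $G$ is not Hermitian, $\nu<\frac12\dim\p=4$ by \cite{CT}. Hence
$u^2\in\Iab$.
\end{proof}

In view of the classification of real simple Lie algebras, it remains to prove
the Main Theorem for $SO_0(p,q)$.

\section{Commutative subalgebras and global period maps}\label{global}

In this section, $X$ is projective and $\rho:\Gamma\to H$ is of Hodge type. Let
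$d$ be the generic rank of the period map $\Phi$. For an $\h$-module $V$, write
$V^j$ for the $j$-eigenspace of $E$.

\begin{prop}\label{bound}
Suppose that $\h$ is simple and $\h_{\le-2}\ne0$. Let $V$ be a non-trivial
simple $H_\CC$-module and $w$ the largest eigenvalue of $E$ on $V$. Then
$d\le\dim V^{w-1}$.
\end{prop}

\begin{proof}
Put $S=H_\CC$. The subspace $V^w$ is $Q$-stable, so we can define
\[
 \widetilde Z=\{(x,v)\in\widetilde X\times V\mid v\in\Phi(x)V^w\},\qquad
 \varphi(x,v)=v .
\]
The quotient $Z=\Gamma\backslash\widetilde Z$ is an algebraic vector bundle on
$X$. Translate $\Phi(x)$ to the base point, and let $\ce\subset\h_{-1}$ be the
image of $d\Phi_x$. At $(x,v)$ we have
\begin{equation}\label{image}
 \im d\varphi=V^w\oplus\ce v\subset V^w\oplus V^{w-1}.
\end{equation}
A vector $y\in T_x\widetilde X$ lifts to $\ker d\varphi$ if and only if
$d\Phi(y)v=0$. We shall prove that $\ker d\varphi\subset\ker d\Phi$ at a general
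point of $\widetilde Z$. Then the map $\ce\to V^{w-1}$, $\xi\mapsto\xi v$, is
injective, and the proposition follows.

Let $\widetilde Z^\circ$ be the connected open set where $\varphi$ has its
maximal rank $m$. Near a point $z\in\widetilde Z^\circ$, the image of $\varphi$
is a germ $\Sigma_z$ of an $m$-dimensional submanifold of $V$.

1. {\it No non-zero $\xi\in\h$ is tangent to $\Sigma_z$.} Tangency means that
$\xi\varphi\in\im d\varphi$ near $z$. By analytic continuation, the space of
such $\xi$ does not depend on $z$. It is therefore stable under $\rho(\Gamma)$,
and so it is an ideal of $\h$. If it were all of $\h$, then \eqref{image} would
give $\h_{\le-2}v=0$ for general, and hence for all, $v\in V^w$. Now
$\h_{\le-2}$ is an ideal of $\h_{<0}$, and $V^w$ generates $V$ as an
$\h_{<0}$-module. So $\h_{\le-2}$ would annihilate $V$, which is absurd.

2. {\it The leaves of\/ $\ker d\varphi$ are algebraic.} Let $J_N$ be the
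variety of $N$-jets of $m$-dimensional submanifolds of $V$. Let
$j_N(z)\in J_N$ be the jet of $\Sigma_z$ at $\varphi(z)$. The map $j_N$ is
holomorphic and $\rho$-equivariant, and $\ker dj_N=\ker d\varphi$. Put
\[
 \mathfrak t_N(z)=\{\xi\in\h\mid \xi\cdot j_N(z)\in\im dj_N\}.
\]
By the prolongation formula \cite[Thm.\,2.36]{Ol}, $\xi$ lies in
$\mathfrak t_N(z)$ if and only if the normal component of $\xi$ along
$\Sigma_z$ has zero $N$-jet at $\varphi(z)$. These spaces decrease with $N$,
and their intersection is zero by Step~1. So we can fix $N$ such that
$\mathfrak t_N(z)=0$ at one point, and therefore at a general point.

The Zariski closure $Y$ of $S\cdot j_N(\widetilde Z^\circ)$ is irreducible. By
Rosenlicht's theorem, there is an $S$-stable dense open subset of $Y$ on which
the tangent spaces to the orbits are cut out by the differentials of invariant
regular functions $u_1,\dots,u_l$. Being $S$-stable, this subset meets
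$j_N(\widetilde Z^\circ)$. Since $\mathfrak t_N(z)=0$, the common kernel of the
$d(u_i\circ j_N)$ at a general point equals $\ker dj_N=\ker d\varphi$.

The functions $u_i\circ j_N$ descend to $Z$, and they are rational. To see
this, let $P\to X$ be the flat principal $S$-bundle of $\rho$. By GAGA, $P$ and
its connection are algebraic. The map $\varphi$ corresponds to an equivariant
morphism $Z\times_XP\to V$. The coordinates of $j_N$ are obtained from this
morphism by rational operations and by differentiation along algebraic vector
fields tangent to the flat leaves. So $j_N$ corresponds to an equivariant
rational map $Z\times_XP\dashrightarrow Y$, as required.

Take the Stein factorization of $(u_i\circ j_N)_i$ and shrink its source and
target. We obtain a Zariski open set $Z'\subset Z$, disjoint from the zero
section, and a morphism $Z'\to B$ with the following properties. It is a
topologically locally trivial fibration, its fibres are smooth and connected,
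and their tangent spaces are the spaces $\ker d\varphi$.

3. {\it The period map is constant on the leaves.} Let $L$ be a fibre. The
image of $\pi_1(L)$ is normal in $\pi_1(Z')$, and the latter group maps onto
$\pi_1(Z)=\Gamma$. On a connected lift of $L$, the map $\varphi$ has a constant
value $v\ne0$. Hence $\rho(\pi_1(L))$ fixes $v$. Its space of fixed vectors is
stable under $\rho(\Gamma)$, so it equals $V$. Thus $\rho(\pi_1(L))$ is central
in $S$ and acts trivially on $D$.

Choose a smooth projective compactification $\overline L$ to which the map
$L\to X$ extends. As $\pi_1(L)$ maps onto $\pi_1(\overline L)$, the map $\Phi$
induces a horizontal map $\overline L\to D$. It is constant by (\ref{hodge}).
Therefore $\ker d\varphi\subset\ker d\Phi$.
\end{proof}

A simple module is {\it real orthogonal\/} if it is the complexification of a
real module with an invariant non-degenerate symmetric form.

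\begin{prop}\label{numer}
Suppose that $H=H_1\times\dots\times H_r$, where each $\h^{(i)}=\operatorname{Lie}(H_i)_\CC$
is simple. Let $V=V_1\otimes\dots\otimes V_r$, where $V_i$ is a non-trivial real
orthogonal simple $H_i$-module. Then the eigenvalues of $E$ on $V$ are
integers. Let $n_+$ (resp.\ $n_-$) be the sum of the dimensions of the $V^j$
with $j$ even (resp.\ odd). Then $n_-$ is even, and
\begin{equation}\label{alt}
 d\le n_+\qquad\text{or}\qquad 2d\le n_- .
\end{equation}
\end{prop}

\begin{proof}
Note that \eqref{alt} holds whenever $3d\le\dim V$.

First let $r=1$, and let $B$ be the invariant form. The central element $C^2$
acts by $\pm1$. The sesquilinear form $B(x,C\bar y)$ is invariant under the
compact real form of $\h$, so it is a non-zero multiple of a definite form. If
$C^2=-1$, then $B(x,Cx)=0$ for all real $x$, which is a contradiction. So the
eigenvalues of $E$ are integers. Since $V^{-j}$ is dual to $V^j$, the number
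$n_-$ is even. We prove \eqref{alt} together with the inequality
\begin{equation}\label{two}
 d\le\dim V-2 .
\end{equation}
As $\dim V\ge3$, we may assume that $E\ne0$.

(a) Let $\h_{\le-2}\ne0$. Then $d\le\dim V^{w-1}$ by Proposition~\ref{bound},
which implies \eqref{two}. If $w$ is odd, then $d\le n_+$. If $w$ is even, then
$2d\le\dim V^{w-1}+\dim V^{1-w}\le n_-$.

(b) Let $\h=\h_{-1}\oplus\h_0\oplus\h_1$. The group of $\h_0$ has a dense orbit
in $\h_{-1}$, so $d\le\dim\h_{-1}\le\frac13\dim\h$. If $\dim V\ge\dim\h$, both
assertions follow. By the list of simple modules of small dimension
\cite{AVE}, the orthogonal ones with $\dim V<\dim\h$ are the following:
\begin{itemize}
\item the vector module of $\mathfrak{so}_n$, $n\ge5$ (up to triality for $n=8$);
\item the spin modules of $\mathfrak{so}_7$ and $\mathfrak{so}_9$;
\item the little adjoint modules of $\mathfrak{sp}_{2n}$ ($n\ge3$), $F_4$ and $G_2$.
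\end{itemize}
The algebras $F_4$ and $G_2$ have no grading of the present kind. On the two
spin modules, $E$ would have eigenvalues $\pm\frac12$. For $\mathfrak{so}_n$,
integrality forces the eigenvalues to be $1,0,\dots,0,-1$, and then
$\dim\h_{-1}=n-2=\dim V^0$. For $\mathfrak{sp}_{2n}$, we have
$\dim\h_{-1}=n(n+1)/2\le n^2-1=\dim V^0$. In both cases $d\le\dim V^0$, which
gives \eqref{alt} and \eqref{two}.

Now let $r$ be arbitrary. Write $E=\sum E_i$. Each projection of $\rho$ is of
Hodge type, and $d\le\sum d_i$, where $d_i$ is the rank of the $i$-th period
map. The integrality and parity assertions follow from the case $r=1$. A factor
with $E_i=0$ has $d_i=0$ and multiplies both $n_+$ and $n_-$ by $\dim V_i$, so
it can be discarded. If at least two factors remain, put $n_i=\dim V_i\ge3$.
Then
\[
 3d\le3\sum(n_i-2)\le\prod n_i=\dim V .
\]
For two factors, the second inequality reads $(n_1-3)(n_2-3)+3\ge0$. It follows
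in general by induction.
\end{proof}

\section{Flat orthogonal bundles and Hermitian subgroups}\label{orth}

From now on, $G=SO_0(p,q)$. We allow all $p,q\ge0$ with $p+q\ne2$, as well as
the compact group $SO(2)$. A {\it block\/} is one of the following linear groups:
\begin{itemize}
\item $U(a,b)$ acting on $\RR^{2a,2b}$;
\item $SO_0(2,c)$ acting on $\RR^{2,c}$, or $SO_0(c,2)$ acting on $\RR^{c,2}$;
\item $Sp(2a,\RR)\times Sp(2b,\RR)$ or $SO^*(2a)\times SO^*(2b)$, acting on the
real form $\RR^{2ab,2ab}$ of $\CC^{2a}\otimes\CC^{2b}$, with either sign of the
invariant form.
\end{itemize}
A subgroup of $G$ is {\it standard\/} if it is the image of a product of blocks
that act on mutually orthogonal non-degenerate subspaces, and trivially on
their orthogonal complement. Standard subgroups are Hermitian. They form
finitely many conjugacy classes, which are permuted by $O(p,q)$.

A flat $G$-bundle is an orthogonal sum $\VV\oplus\VV'$ of oriented definite
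subbundles of ranks $p$ and $q$. The even part of $\HH(G)$ is generated by their
Pontryagin and Euler classes. These satisfy $p(\VV)p(\VV')=1$ and
$e(\VV)e(\VV')=0$. The Euler class is zero in odd rank, and in even rank its
square is the top Pontryagin class \cite[Ch.\,XI]{GHV}.

\begin{lem}\label{low}
Let $\omega\in\HH^{2k}(SO_0(p,q))$, $k>0$, vanish on all standard subgroups.
Suppose that $p\ge2$ and that
\[
 \text{{\rm(i)} $p$ is even and $k\le q$,}\qquad\text{or}\qquad
 \text{{\rm(ii)} $2k\le q$.}
\]
Then $\omega=0$. The same holds with $p$ and $q$ interchanged.
\end{lem}

\begin{proof}
Put $n=\lfloor p/2\rfloor$ and $e'=e(\VV')$. Let $\pm x_1,\dots,\pm x_n$ be the
non-zero Chern roots of $\VV_\CC$. Eliminating $p(\VV')$, we can write
$\omega=f+e'g$, where $f$ and $g$ are Weyl-invariant polynomials in the $x_i$.
Conjugation by a reflection in $O(q)$ fixes $f$ and $g$ and changes the sign of
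$e'$. So both $f$ and $e'g$ vanish on all standard subgroups.

Let $c_1+\dots+c_n=k$, where $c_i\ge0$. As $k\le q$, the group
$\prod SO_0(2,c_i)$ is standard. Its compact dual is a product of quadrics of
dimensions $c_i$, and $x_i$ restricts, up to sign, to the $i$-th hyperplane
class. The only monomial of degree $k$ that survives is $\prod x_i^{c_i}$.
Hence every coefficient of $f$ is zero.

It remains to consider $e'g$ for $q=2m$ and $k\ge m$. In case (ii), $g$ is a
constant. The class $e'$ does not vanish on $SO_0(2,q)$, because its square
restricts to $\pm x_1^q$. So $g=0$.

In case (i), the relation $e(\VV)e'=0$ lets us assume that $g$ is a polynomial
in $p_1(\VV),\dots,p_{n-1}(\VV)$. Its degree in the $x_i$ is $k-m\le m$.
Restrict to $U(n,m)$, whose compact dual is $\Gr(n,\CC^{n+m})$. There $\pm e'$
is the top Chern class of the quotient bundle. This is the class of the
Schubert variety $\Gr(n-1,\CC^{n+m-1})$ of subspaces that contain a fixed line.
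The push-forward from this subvariety is injective. Therefore
$g(x_1,\dots,x_{n-1},0)$ vanishes in $H^*(\Gr(n-1,\CC^{n+m-1}))$. The relations
among symmetric polynomials in this ring begin in degree $m+1$. So $g=0$.
\end{proof}

The next lemma is a real form of Simpson's deformation theorem. We spell out
why the deformation preserves the two definite subbundles.

\begin{lem}\label{reduce}
To prove that a class of even degree lies in $\Ik(G)$, it suffices to test it
on projective manifolds and on representations $\Gamma\to H\subset G$ of Hodge
type.
\end{lem}

\begin{proof}
For such a class, $\rho^*\omega$ depends only on the oriented bundles $\VV$ and
$\VV'$. In particular, it does not change when $\rho$ is deformed. Assume that
$\rho$ is reductive. After a finite covering, $\rho=\chi\rho'$, where $\rho'$
has connected semisimple Zariski closure, and $\chi$ has free abelian image in
a connected abelian group that centralizes $\rho'$. Deforming $\chi$ to the
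trivial homomorphism, we may assume that $\rho=\rho'$. By \cite[Thm.\,1]{CCE},
after a finite covering and a modification, a representation with semisimple
Zariski closure is pulled back from a projective manifold. So let $X$ be
projective.

The Higgs bundle $(\EE,\theta)$ of $\rho$ splits holomorphically as
$\EE=\VV_\CC\oplus\VV'_\CC$ and carries a holomorphic symmetric form $B$. The
field $\theta$ is skew for $B$ and anticommutes with
$\tau=\operatorname{diag}(1,-1)$. For $t>0$, the Higgs bundle $(\EE,t\theta)$
admits harmonic metrics \cite[Thm.\,1]{S1}. They form one orbit of its
automorphism group, and this orbit is a product of spaces $GL_l(\CC)/U(l)$.
Pull-back by $\tau$ and duality with respect to $B$ are commuting isometric
involutions of this space. So they have a common fixed point. The fixed metric
reduces $\VV_\CC$ and $\VV'_\CC$ to $SO(p)$ and $SO(q)$, and the associated
flat connection preserves $B$ and the resulting real structure. We obtain a
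semisimple representation $\rho_t:\Gamma\to G$. Its definite subbundles are
isomorphic to $\VV$ and $\VV'$, since reduction to a maximal compact subgroup
is unique up to isomorphism.

As $t\to0$, the class of $\rho_t$ in the character variety of $GL_{p+q}(\CC)$
tends to the class of a variation of Hodge structure \cite[Thm.\,3]{S1},
\cite{S2}. Fix a finite generating set of $\Gamma$ that is closed under
inversion. Conjugate $\rho_t$ in $G$ so as to minimize
$\sum\|\rho_t(\gamma)\|^2$, the sum being over this set; see \cite{RS}. The
matrix $\sum[\rho_t(\gamma),\rho_t(\gamma)^{\top}]$ is then orthogonal to $\p$.
It also lies in $\p$, because $g^{-1}=\tau g^\top\tau$ for $g\in G$. So it is
zero, which means that $\rho_t$ is a minimal vector for $GL_{p+q}(\CC)$ as
well. The quotient map is proper on the set of minimal vectors. Hence a
sequence $\rho_{t_i}$ with $t_i\to0$ converges to a homomorphism
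$\rho_0:\Gamma\to G$. This limit is minimal, hence semisimple, and so it
underlies a variation of Hodge structure. Now apply (\ref{hodge}).
\end{proof}

\begin{thm}\label{main}
A class $\omega\in\HH(SO_0(p,q))$ lies in $\Ik$ if and only if it vanishes on
all standard subgroups.
\end{thm}

\begin{proof}
`$\Rightarrow$' \ Standard subgroups are Hermitian, so this follows from
(\ref{cc}).

`$\Leftarrow$' \ By Theorem~\ref{crit} and Lemma~\ref{reduce}, we may assume
that $X$ is projective and that $\rho:\Gamma\to H\subset G$ is of Hodge type.
We pass to finite coverings whenever a lift is needed.

1. {\it Reduction to an absolutely simple module.} By Mostow's theorem, the
Cartan involution $\Ad C$ of $H$ extends to a Cartan involution $\Ad\tau$ of
$O(p,q)$. Here $\tau^2=1$, and the form $B(x,\tau y)$ is positive definite. The
group generated by $H$ and $\tau$ is self-adjoint for this form. Decompose
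$\RR^{p,q}$ into an orthogonal sum of simple modules $W$ for this group. They
are non-degenerate and mutually orthogonal for $B$. The compact connected
centre and the semisimple part of $H$ must act trivially on a plane of
signature $(1,1)$, so no $W$ is such a plane. A product of standard subgroups
of the groups $SO_0(W)$ is standard. By (\ref{cc})(c), we may therefore assume
that $\RR^{p,q}=W$. We may also assume that $\omega$ has degree $2k>0$.

The commutant of $H$ and $\tau$ is a division algebra that is closed under
adjoints. If it is not $\RR$, it contains a skew-adjoint complex structure.
Then $H$ lies in a standard subgroup $U(a,b)$, and $\rho^*\omega=0$. Otherwise
$\tau C^{-1}$, which lies in the commutant, is a scalar. Then $W_\CC$ is a
simple $H$-module, and $H$ is semisimple. The Cartan involution is inner, so
the simple ideals of $\h$ are defined over $\RR$. Up to isogeny,
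\[
 H=H_1\times\dots\times H_r,\qquad W_\CC=V_1\otimes\dots\otimes V_r .
\]

2. {\it Some factor is not real orthogonal.} Each $V_i$ is self-dual and
self-conjugate. It thus has an invariant form, which is symmetric or skew, and
a compatible real or quaternionic structure. The two signs that record these
alternatives are multiplicative under tensor products. If $V_1$, say, is not
real orthogonal, then $V_2\otimes\dots\otimes V_r$ has the same type as $V_1$.
So $\rho$ factors through one of the groups
\[
 Sp(2a,\RR)\times Sp(2b,\RR),\qquad SO^*(2a)\times SO^*(2b),\qquad
 Sp(a,b)\times Sp(a',b').
\]
The first two are blocks, so in these cases $\rho^*\omega=0$. In the third
case, the central element $\sqrt{-1}$ of $U(a,b)$ acts on $W$ as an orthogonal
complex structure. Hence the image of $U(a,b)\times U(a',b')$ lies in a
standard unitary group, and $\omega$ vanishes on it. By Theorem~\ref{easy} and
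(\ref{cc})(c), again $\rho^*\omega=0$.

3. {\it All factors are real orthogonal.} Proposition~\ref{numer} applies, and
$\{p,q\}=\{n_+,n_-\}$ because $\tau=\pm C$. The class $\rho^*\omega$ is
represented by a form pulled back through $\Phi$. So it vanishes if $k>d$. Let
$k\le d$. Then $E\ne0$ and $H$ is not compact, so $n_+\ge1$ and $n_-\ge2$.

If $d\le n_+$, then $\omega=0$ by Lemma~\ref{low}(i), applied with
$(p,q)=(n_-,n_+)$. This covers the case $n_+=1$, since the commutative
subalgebras of $\p$ for $SO_0(1,n_-)$ have dimension at most $1$. In the
remaining case, $n_+\ge2$ and $2d\le n_-$. Then $\omega=0$ by
Lemma~\ref{low}(ii), applied with $(p,q)=(n_+,n_-)$.
\end{proof}

This completes the proof of the Main Theorem. Here are the simplest relations
that it yields.

\begin{cor}\label{chern}
Let $\VV$ be a maximal positive subbundle of a flat bundle on a compact
K\"ahler manifold.
\begin{itemize}
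\item[1.] For the structure group $O(p,q)$ with $p,q\ge2$, we have
$\ch_k(\VV_\CC)=0$ for $k>\max(p,q)$.
\item[2.] For the structure group $Sp(p,q)$ with $p,q\ge1$, we have
$\ch_k(\VV)=0$ for $k\ge p+q$.
\end{itemize}
For every smaller even $k$, the class is non-zero for some flat bundle on a
projective manifold.
\end{cor}

\begin{proof}
Let $\mathcal U$ be the tautological bundle on $\Gr(a,\CC^{a+b})$, where
$a,b\ge1$. The $k$-th power sum is the alternating sum of the Schur functions
of hooks of size $k$. So $\ch_k(\mathcal U)=0$ if and only if $k\ge a+b$. In
Part 2, the bundle $\VV$ restricts on $U(p,q)$ to $\mathcal U\oplus\mathcal U^*$,
and we are done.

In Part 1, the Chern character is additive, so it suffices to consider one
block. For $U(a,b)$, we have $a+b\le\max(p,q)$. For $SO_0(2,c)$ and
$SO_0(c,2)$, the compact dual has dimension $c\le\max(p,q)$. For a tensor
block, $\VV_\CC$ is a sum of products $\mathcal U_1\otimes\mathcal U_2$. Here
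$\mathcal U_1$ and $\mathcal U_2$ are restrictions of the tautological bundles
on $\Gr(a,\CC^{2a})$ and $\Gr(b,\CC^{2b})$, or of their duals. So $\ch_k$
vanishes for $k>2a+2b-2$, and $2a+2b-2\le2ab\le p$. The subgroups $SO_0(2,q)$
and $SO_0(p,2)$ show that the bound is exact.
\end{proof}

For comparison, in $\HH(SO_0(2n,2n))$ the class $\ch_k(\VV_\CC)$ is non-zero for
all even $k\le4n-2$. On K\"ahler manifolds it vanishes for $k>2n$. The rank
bound of \cite{CT} gives nothing for $k\le n^2$.

\begin{ex}\label{strict}
Let $G=SO_0(6,7)$ and $\omega=p_2(\VV)p_3(\VV)\in\HH^{20}(G)$. We claim that
$\omega$ lies in $\Ik$ but not in $\Iab$.

The symmetric space of a block in $G$ has complex dimension at most $9$. If the
block acts on a space of dimension $N$, this dimension is also at most $N-2$.
Two or more blocks therefore give at most $13-4=9$. So $\omega\in\Ik$ by
Theorem~\ref{main}.

Fix an isotropic $5$-space in $\CC^{13}$. The isotropic $6$-spaces containing
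it form a bundle $\mathcal L$ of degree $-2$ on a conic. The Grassmann bundle
$Y=\Gr(3,\mathcal L)$ has dimension $10$. It maps to the variety of isotropic
$3$-spaces $U$, which fibres over the compact dual of $G/K$. This map is
horizontal, because derivatives of sections of $\mathcal L$ lie in
$\mathcal L^\perp\subset U^\perp$. So every form in $\Iab$ pulls back to zero on
$Y$. In the Chern roots of $U^*$, the class $\omega$ equals $s_{442}-s_{433}$,
where $s_\lambda$ is the Schur polynomial. Integration along the fibres sends
$s_{442}$ to $0$ and $s_{433}$ to $c_1(\mathcal L^*)$. Hence
$\int_Y\omega=-2$, and $\omega\notin\Iab$.
\end{ex}

\begin{rem}
For the seven excluded groups, we prove only the inclusions
$\Iab\subset\Ik\subset\Ih$, with $\Iab$ given by Theorem~\ref{crit}.
Proposition~\ref{bound} is valid for these groups too. What we lack is a supply
of Hermitian subgroups large enough for an analogue of Lemma~\ref{low}. We do
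not know whether $\Ik=\Ih$ in these cases.
\end{rem}

\end{document}
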